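# The variable hierarchy of first-order spectra is strict at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{Spec}_k$ be the class of spectra of relational first-order sentences with $k$ variables. Kopczyński and Tan proved $\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{2k+2}$. We prove $\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{k+1}$ for every $k$. For $k\ge2$, the separation holds even if the $k$-variable sentences may use counting quantifiers. The main step shows that one extra variable can simulate a polynomially larger domain. We also show that $k\ge3$ variables describe nondeterministic time $N^{k-1-\varepsilon}$, improving the previous exponent $(k-1)/2$.

## 1. Introduction

The *spectrum* of a sentence is the set of sizes of its finite models. Let $\mathrm{Spec}_k$ be the class of spectra of first-order sentences with equality and at most $k$ reusable variables, over arbitrary relational vocabularies. Define $\mathrm{CSpec}_k$ in the same way for the logic $\mathrm C^k$, which also has the quantifiers $\exists^{\ge m}$.

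Write $\mathrm{NTIME}[T(N)]$ for the class of sets of positive integers accepted by a nondeterministic multitape Turing machine in time $O(T(N))$, where the input $N$ is written in binary.

Does each additional variable give new spectra?

### Previous results

It is known that $\mathrm{Spec}_1\subsetneq\mathrm{Spec}_2\subsetneq\mathrm{Spec}_3$ (see [13]) and that $\mathrm{CSpec}_2$ consists of the semilinear sets [14]. The hierarchy was once conjectured to collapse at three variables; see the survey [3, §6.6]. Kopczyński and Tan [13] refuted this. They proved

$$\mathrm{NTIME}[N^j]\subseteq \mathrm{Spec}_{2j+1}\ \ (j\ge1),\qquad \mathrm{NTIME}[N^{j+1/2}]\subseteq \mathrm{Spec}_{2j+2}\ \ (j\ge2),$$

and deduced $\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{2k+2}$ for $k\ge3$. To my knowledge, these are the best previous bounds. They separate three variables from eight, but do not decide whether $\mathrm{Spec}_k=\mathrm{Spec}_{k+1}$ for any specific $k\ge3$.

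When function symbols are allowed, strictness follows from work of Pudlák, Grandjean and Olive [16, 8, 9]. As explained in [13, §2], this does not settle the relational problem, because eliminating function symbols costs variables.

### New results

**Theorem A.** For every $k\ge2$,
$$\mathrm{Spec}_k\subseteq\mathrm{CSpec}_k\subsetneq\mathrm{Spec}_{k+1}.$$
The separating sentence needs only relations of arity at most $k$. In particular, $\mathrm{Spec}_k\subsetneq\mathrm{Spec}_{k+1}$ for all $k\ge1$.

This follows from a simulation theorem.

**Theorem B.** Let $k\ge2$ and $g(N)=N\lfloor N^{1/(8k^2)}\rfloor$. If $S\in\mathrm{CSpec}_k$, then
$$g^{-1}(S)=\{N:g(N)\in S\}$$
is the spectrum of a first-order sentence with $k+1$ variables and relations of arity at most $k$.

Independently, we remove the factor two from the simulation of machines.

**Theorem C.** For every $k\ge3$ and $\varepsilon>0$, $\mathrm{NTIME}[N^{k-1-\varepsilon}]\subseteq\mathrm{Spec}_k$.

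For $k=3$, any exponent above $2$ here would imply that the matrix multiplication exponent exceeds $2$ (Proposition 8).

### Method

We follow the plan that Durand and Kontinen [4] used for dependence logic. They pass to existential second-order sentences in which functions are applied only to tuples of distinct variables. They count the extra variables needed to flatten composed terms, and then import the nondeterministic time hierarchy. Their flattening doubles the number of universal quantifiers, so they too obtain a separation of $k$ from $2k+2$.

We give a flat normal form of this kind for $\mathrm C^k$. We then replace function values by short hash keys, so that a *single* extra variable holds all the auxiliary values. That variable has enough room left to enlarge the domain. A padding argument turns this gain into a separation of adjacent levels. Such arguments are classical; see Cook [2] for time classes and Fagin [6] for the arity of spectra.

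## 2. Preliminaries

Theorem A uses three known facts about spectra.

* **(F1)** Every spectrum lies in $\mathrm{NTIME}[N^d]$ for some $d$ [12, 5].
* **(F2)** $\mathrm{NTIME}[N]\subseteq\mathrm{Spec}_3$ [13, §3].
* **(F3)** $\mathrm{Spec}_k\subseteq\mathrm{NTIME}[N^k\log^2N]$ [8, 13]. Hence, by the nondeterministic time hierarchy [2, 17], no $\mathrm{Spec}_k$ contains all spectra [13].

A formula has *width* at most $w$ if each of its subformulas has at most $w$ free variables. After renaming bound variables, a sentence of width at most $w$ uses at most $w$ variables. We therefore count width.

Throughout, $A$ is the domain and $N=|A|$. A linear order can be axiomatized in width 3. Given an order, "there are at least $n$ elements" has width 2. Thus we can change finitely many members of a spectrum using width 3 and one binary relation.

In relational sentences, functions are stored as graphs. Saying that an $(r+1)$-ary relation is the graph of a function takes width $r+2$. For a unary function $\pi$, an atom $\alpha(\pi z)$ abbreviates $\exists u\,(\pi(z)=u\wedge\alpha(u))$. Several arguments are expanded one at a time. So $\pi z=\pi'z'$ and $\pi z<\pi'z'$ have width 3, and $D(\bar a,\pi z)$ has width $|\bar a|+2$.

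Call functions $\pi_1,\dots,\pi_c:A\to X$ a *coding of $X^c$* if $z\mapsto(\pi_1z,\dots,\pi_cz)$ maps $A$ onto $X^c$. A coding exists exactly when $1\le|X|^c\le N$.

**Lemma 1.** Let $X$ be a unary relation. The following can be stated in width 3, with auxiliary relations of arity at most 2:

1. $\pi_1,\dots,\pi_c$ is a coding of $X^c$.
2. $|X|=\lfloor N^{1/c}\rfloor$, provided $c,N\ge2$.

*Proof.* For (1), state that each $\pi_j$ is a function into $X$ and that, for each $j$,
$$\forall z\,\forall u\,\Big(X(u)\to\exists z'\big(\pi_jz'=u\wedge\bigwedge_{l\ne j}\pi_lz'=\pi_lz\big)\Big).$$
A nonempty subset of $X^c$ is closed under changing one coordinate exactly when it is all of $X^c$.

For (2), require a coding of $X^c$. Also require a set $X'$ consisting of $X$ and one more element, and $c$ functions $A\to X'$ that are jointly injective but are not a coding. These exist exactly when $|X|^c\le N<(|X|+1)^c$. ∎

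## 3. A flat normal form

Fix $k\ge2$. For $\bar x=(x_1,\dots,x_k)$, let $\bar x_{-i}$ be $\bar x$ with its $i$-th entry deleted. A *flat sentence* has the form $\forall x_1\cdots\forall x_k\,\psi$, where $\psi$ is a Boolean combination of atoms
$$x_i<x_j,\qquad R(\bar x_{-i}),\qquad f(\bar x_{-i})=x_i .$$
Here $R$ and $f$ range over relation and function symbols of arity $k-1$. We always interpret $<$ as a linear order.

**Lemma 2.** For every $\mathrm C^k$ sentence $\varphi$, there is a flat sentence with the same model sizes $N\ge k$.

*Proof.* **Step 1: Scott's normal form.** Express all quantifiers by $\exists^{\ge m}$ and negation. Working from the inside out, replace each subformula $\exists^{\ge m}y\,\theta(\bar v,y)$ with quantifier-free $\theta$ by a new atom $Q(\bar v)$, and add the axiom
$$\forall\bar v\,\big(Q(\bar v)\leftrightarrow\exists^{\ge m}y\,\theta(\bar v,y)\big).\tag{1}$$
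Here $|\bar v|\le k-1$. What remains of $\varphi$ is a Boolean combination $\beta$ of nullary atoms. The conjunction $\varphi'$ of $\beta$ and the axioms has the same spectrum as $\varphi$. Let $\sigma$ be its vocabulary, and let $M\ge1$ bound all thresholds $m$.

**Step 2: a colouring problem.** Let $A$ be ordered, with $N\ge k$. Call increasing $k$-tuples *cells* and increasing $(k-1)$-tuples *faces*. Let $T$ be the finite set of $\sigma$-structures on $\{1,\dots,k\}$. A *colouring* is a map $\tau$ from cells to $T$. The *profile* of a face $\bar a$ is the function
$$\nu(i,t)=\min\big(M,\ \#\{\text{cells }\bar x:\ \bar x_{-i}=\bar a,\ \tau(\bar x)=t\}\big)\qquad(1\le i\le k,\ t\in T).$$
A $\sigma$-structure on $A$ colours each cell by its induced substructure. Let $V$ be the finite set of profiles that occur in ordered finite models of $\varphi'$ of size at least $k$.

*Claim.* $\varphi'$ has a model on $A$ if and only if some colouring has all its profiles in $V$.

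The forward direction is immediate. For the converse, take such a colouring. It puts a $\sigma$-structure on each cell.

If $\nu\in V$, then all pairs $(i,t)$ with $\nu(i,t)>0$ give the same ordered structure when element $i$ is deleted from $t$. Hence two cells that share a face agree on that face. Any two cells containing a set $X$ are joined by a sequence of cells containing $X$ in which consecutive cells share a face. Hence any two cells agree on their intersection and on the nullary symbols. The cell structures therefore glue to a structure on $A$. Tuples with more than $k$ distinct entries are put in no relation.

Consider an instance $\bar v=\bar b$ of (1), and choose a face $\bar a$ containing the entries of $\bar b$. The profile of $\bar a$ determines the structure on $\bar a$. So it determines $Q(\bar b)$, and also $\theta(\bar b,y)$ for $y$ in $\bar a$. For $y$ outside $\bar a$, the truth of $\theta(\bar b,y)$ depends only on the position of $y$ in the cell formed by $\bar a$ and $y$, and on the colour of that cell.

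Since $m\le M$, the truth of the instance is thus determined by the profile of $\bar a$ and the positions of $\bar b$ in $\bar a$. This profile occurs in a model of $\varphi'$, so the instance is true. For the same reason $\beta$ is true. This proves the claim.

**Step 3: the flat sentence.** Use relations $R_\nu$ for $\nu\in V$, and functions $f_{i,t,j}$ for $1\le i\le k$, $t\in T$ and $1\le j\le M$. State the following.

* **(a)** Each face satisfies exactly one $R_\nu$. Call this $\nu$ its *label*, and call $f_{i,t,j}$ *active* at the face if $j\le\nu(i,t)$.
* **(b)** If $f_{i,t,j}$ is active at a face $\bar a$, then inserting $f_{i,t,j}(\bar a)$ into $\bar a$ at position $i$ gives a cell. Distinct active symbols have distinct values at $\bar a$.
* **(c)** For each cell $\bar x$ there is $t\in T$ such that, for each $i$, one of the following holds, where $\nu$ is the label of $\bar x_{-i}$:
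  * $x_i=f_{i,t,j}(\bar x_{-i})$ for some $j\le\nu(i,t)$;
  * $\nu(i,t)=M$, and $x_i$ is not the value at $\bar x_{-i}$ of any active symbol.

This is a flat sentence. In (a) and (b), use $\bar x_{-k}$ for the face and the universally quantified $x_k$ for the function value.

Suppose a colouring $\tau$ has all its profiles in $V$. Label each face by its profile. For each face $\bar a$ and each $(i,t)$, choose $\nu(i,t)$ distinct cells $\bar x$ of colour $t$ with $\bar x_{-i}=\bar a$. Let their $i$-th entries be the values at $\bar a$ of the active $f_{i,t,j}$, and define all other function values arbitrarily. Such a cell is left unchosen only if $\nu(i,t)=M$. So (a)–(c) hold, with $t=\tau(\bar x)$ in (c).

Conversely, assume (a)–(c), and colour each cell by some $t$ given by (c). Let a face $\bar a$ have label $\nu$. By (b), the active symbols $f_{i,t,j}$ yield $\nu(i,t)$ distinct cells with $\bar x_{-i}=\bar a$. For these cells the second alternative of (c) fails at position $i$, so distinctness of active values forces their colour to be $t$. Any further cell of colour $t$ with $\bar x_{-i}=\bar a$ falls under the second alternative, which requires $\nu(i,t)=M$. So the profile of $\bar a$ is $\nu\in V$. ∎

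**Corollary 3.** $\mathrm{CSpec}_k\subseteq\mathrm{Spec}_{k+1}$.

*Proof.* In the flat sentence, replace functions by their graphs and axiomatize the order. Then correct the sizes below $k$. ∎

## 4. Comparing cardinalities

For a $k$-ary relation $E$ and $\bar a\in A^{k-1}$, put $E_{\bar a}=\{y:E(\bar a,y)\}$. We will need to state that $|E_{\bar a}|=|D_{\bar a}|$ for all $\bar a$. The usual axioms for a bijection would take $k+2$ variables. We save one variable by guessing a flow in an expander.

**Lemma 4.** There is a sentence $\mathrm{Eq}(E,D)$ of width $k+1$, with auxiliary relations of arity at most $k$, such that a finite structure $(A,E,D)$ expands to a model of it if and only if $|E_{\bar a}|=|D_{\bar a}|$ for all $\bar a\in A^{k-1}$.

*Proof.* Write $[\alpha]\in\{0,1\}$ for the truth value of $\alpha$. The sentence says that $\rho_1,\dots,\rho_{10}$ are permutations of $A$ and that, for all $\bar a$ and $y$,
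$$[E(\bar a,y)]-[D(\bar a,y)]=\sum_{l=1}^{10}\Big([G_l(\bar a,y)]-[G_l(\bar a,\rho_l^{-1}y)]\Big).\tag{2}$$
Equation (2) is a Boolean combination of formulas of width at most $k+1$ with free variables $\bar a,y$. Summing it over $y$ gives $|E_{\bar a}|=|D_{\bar a}|$.

For the converse, consider the multigraph with arcs $y\to\rho_ly$. We first choose the permutations so that
$$\text{at least }\min(|X|,N-|X|)\text{ arcs leave each }X\subseteq A.\tag{3}$$
We use the standard random construction, which goes back to Pinsker [15]. Equally many arcs leave $X$ and $A\setminus X$, so it suffices to treat $s=|X|$ with $1\le s\le N/2$. If $X$ violates (3), then some $9s$ of the $10s$ arcs starting in $X$ also end in $X$. For independent uniform permutations, the probability that this happens for some $X$ of size $s$ is at most
$$\binom Ns\binom{10s}{s}\Big(\frac sN\Big)^{9s}\le\Big(10e^2\Big(\frac sN\Big)^8\Big)^s<3^{-s}.$$
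These probabilities sum to less than $1$, so suitable permutations exist.

Now fix $\bar a$, and let $w(y)$ be the left side of (2). We have $|w(y)|\le1$ and $\sum_yw(y)=0$. Hence $\sum_{y\in X}w(y)\le\min(|X|,N-|X|)$ for every $X$. By (3) and the integral max-flow min-cut theorem, some $0/1$ flow has net outflow $w(y)$ at every $y$. Let $G_l(\bar a,y)$ hold when this flow uses the $l$-th arc out of $y$. Then (2) holds. ∎

## 5. Proof of Theorem B

Let $\forall\bar x\,\psi$ be a flat sentence for $S$, given by Lemma 2. Put $h=\lfloor N^{1/(8k^2)}\rfloor$. We construct a relational sentence $\Psi$ of width $k+1$ and arity at most $k$. For all large $N$, it will have a model of size $N$ exactly when $\forall\bar x\,\psi$ has a model of size $Nh$. Correcting finitely many sizes then proves the theorem.

### 5.1 The sentence

The sentence $\Psi$ consists of four groups of axioms.

**I. Coordinates.** State that $<$ is a linear order, that $U\subseteq W$ are unary relations with $|U|=h$, and that $\pi_1,\dots,\pi_{2k}$ is a coding of $W^{2k}$. By Lemma 1, this takes width 3.

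The simulated domain is $B=A\times U$, ordered lexicographically. We write a tuple $((a_1,u_1),\dots,(a_r,u_r))$ over $B$ as $(\bar a,\bar u)$.

**II. Dictionaries.** Use $k$-ary relations $E,D$ and a binary relation $H$. State $\mathrm{Eq}(E,D)$ and the universal closures of
$$D(\bar a,\kappa)\to W(\kappa)\wedge\exists y\,\big(E(\bar a,y)\wedge H(y,\kappa)\big),$$
$$D(\bar a,\kappa)\wedge D(\bar a,\kappa')\wedge\exists y\,\big(H(y,\kappa)\wedge H(y,\kappa')\big)\to\kappa=\kappa'.$$
Here $|\bar a|=k-1$. Both axioms have width $k+1$; in the second, $\bar a$ does not occur under $\exists y$.

In any model, the sets $\{y\in E_{\bar a}:H(y,\kappa)\}$ for $\kappa\in D_{\bar a}$ are nonempty and pairwise disjoint. There are $|E_{\bar a}|$ of them, so they are singletons that cover $E_{\bar a}$. Thus $H$ induces a bijection
$$\mathrm{val}_{\bar a}:D_{\bar a}\to E_{\bar a}.$$
We call $\kappa$ the *key* of $\mathrm{val}_{\bar a}(\kappa)$ at $\bar a$.

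**III. Tables.** For a $k$-ary relation $X$ and $r\le2k$, write
$$X[\bar a;w_1,\dots,w_r]\quad\text{for}\quad\exists z'\Big(X(\bar a,z')\wedge\bigwedge_{l\le r}\pi_lz'=w_l\Big).$$
By I, every subset of $A^{k-1}\times W^r$ is represented in this way by some $X$. If each $w_l$ has the form $\pi_jz$ for one common variable $z$, the formula has width $k+1$.

Take a $k$-ary symbol $X_R$ for each relation symbol $R$ of $\psi$ other than $<$, and a $k$-ary symbol $X_f$ for each function symbol $f$. For each $f$, state the universal closures of
$$\bigwedge_{l<k}U(\pi_lz)\to X_f[\bar a;\pi_1z,\dots,\pi_{k-1}z],$$
$$X_f(\bar a,z)\wedge X_f(\bar a,z')\wedge\bigwedge_{l<k}\pi_lz=\pi_lz'\ \to\ \pi_kz=\pi_kz'\wedge\pi_{k+1}z=\pi_{k+1}z',$$
$$X_f(\bar a,z)\to U(\pi_kz)\wedge D(\bar a,\pi_{k+1}z).$$
These have width $k+1$. They imply that for each $(\bar a,\bar u)\in B^{k-1}$ there is exactly one pair $(v,\kappa)$ with $X_f[\bar a;\bar u,v,\kappa]$, and that this pair lies in $U\times D_{\bar a}$.

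Every model of I–III therefore determines a structure $\mathfrak B$ on $B$:
$$R^{\mathfrak B}(\bar a,\bar u)\iff X_R[\bar a;\bar u],\qquad f^{\mathfrak B}(\bar a,\bar u)=(\mathrm{val}_{\bar a}(\kappa),v).$$

**IV. The simulated sentence.** Now let $\bar a=(a_1,\dots,a_k)$. Abbreviate $u_i=\pi_iz$ and $\kappa_i=\pi_{k+i}z$ for $1\le i\le k$. Let $\gamma(\bar a,z)$ be
$$\bigwedge_{i=1}^k\Big(U(u_i)\wedge\big(E(\bar a_{-i},a_i)\to D(\bar a_{-i},\kappa_i)\wedge H(a_i,\kappa_i)\big)\Big).$$
Obtain $\psi^*(\bar a,z)$ from $\psi$ by the following replacements.

| Atom of $\psi$ | Replacement |
|---|---|
| $x_i<x_j$ | $a_i<a_j\vee(a_i=a_j\wedge u_i<u_j)$ |
| $R(\bar x_{-i})$ | $X_R[\bar a_{-i};\bar u_{-i}]$ |
| $f(\bar x_{-i})=x_i$ | $E(\bar a_{-i},a_i)\wedge X_f[\bar a_{-i};\bar u_{-i},u_i,\kappa_i]$ |

The last axiom is
$$\forall a_1\cdots\forall a_k\,\forall z\,(\gamma\to\psi^*).$$
Its matrix has $k+1$ free variables. Further quantifiers occur only inside abbreviations. Those for $U(u_i)$, $H(a_i,\kappa_i)$ and $u_i<u_j$ have width at most 3. Those involving $D$, $X_R$ or $X_f$ omit one of the $a_i$ and have width $k+1$. So $\Psi$ has width $k+1$.

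### 5.2 Soundness

We show that **a model of I–III satisfies IV if and only if $\mathfrak B\models\forall\bar x\,\psi$.**

Suppose $\gamma(\bar a,z)$ holds, and put $x_i=(a_i,u_i)\in B$. We check that each atom of $\psi$ has the same truth value as its replacement. For order atoms and relation atoms this holds by definition. For $f(\bar x_{-i})=x_i$ there are two cases.

* If $a_i\notin E_{\bar a_{-i}}$, the replacement is false. So is the atom, since the first coordinate of $f^{\mathfrak B}(\bar x_{-i})$ lies in $E_{\bar a_{-i}}$.
* If $a_i\in E_{\bar a_{-i}}$, then $\gamma$ says that $\kappa_i$ is the key of $a_i$ at $\bar a_{-i}$. Keys are unique. So $f^{\mathfrak B}(\bar x_{-i})=(a_i,u_i)$ exactly when the table entry at $\bar x_{-i}$ is $(u_i,\kappa_i)$.

Moreover, every $(\bar a,\bar u)\in B^k$ arises from some $z$ with $\gamma(\bar a,z)$. To see this, let $\kappa_i$ be the key of $a_i$ at $\bar a_{-i}$ if it has one, and any element of $W$ otherwise. By I, some $z$ codes $(\bar u,\bar\kappa)$.

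This proves the equivalence. In particular, a model of $\Psi$ of size $N$ yields a model of $\forall\bar x\,\psi$ of size $Nh$.

### 5.3 Completeness

Suppose $\forall\bar x\,\psi$ has a model of size $Nh$. Take $A=\{0,\dots,N-1\}$ with its usual order. Let $U$ and $W$ be its initial segments of sizes $h$ and $h^{4k}$. Since $|W|^{2k}=h^{8k^2}\le N$, group I can be satisfied. Transport the given model to $B$ along the order isomorphism.

For $\bar a\in A^{k-1}$, let $E_{\bar a}$ consist of the first coordinates of the values $f(\bar a,\bar u)$, over all function symbols $f$ and all $\bar u\in U^{k-1}$. Then $s=|E_{\bar a}|=O(h^{k-1})$. Implied constants depend only on $\psi$.

We hash modulo a small prime, as in [7]. The product of the positive differences between elements of $E_{\bar a}$ is at most $N^{s^2}$. It therefore has at most $s^2\log_2N$ prime divisors. The $n$-th prime is $O(n\log n)$. Hence there is a prime
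$$p_{\bar a}\le P=O(h^{2k-2}\log^2N)$$
modulo which the elements of $E_{\bar a}$ are distinct. The bound $P$ does not depend on $\bar a$.

There are at most $P^2=O(h^{4k-4}\log^4N)$ pairs $(p,r)$ with $0\le r<p\le P$. For large $N$ this is at most $h^{4k}$, so we may identify these pairs with distinct elements of $W$. Let $H(y,\kappa)$ hold exactly when $\kappa$ is such a pair $(p,r)$ and $y\equiv r\pmod p$. Put
$$D_{\bar a}=\{(p_{\bar a},\ y\bmod p_{\bar a}):y\in E_{\bar a}\}.$$
The two displayed axioms of II hold, and $|D_{\bar a}|=|E_{\bar a}|$. By Lemma 4, all of II can be satisfied.

Finally, fill the tables with the relations and functions of the given model, replacing the first coordinate of each function value by its key. Then III holds and $\mathfrak B$ is the given model. By §5.2, IV holds too. ∎

## 6. Proof of Theorem A

The inclusion is Corollary 3. By (F3), choose a spectrum $S\notin\mathrm{Spec}_{k+1}$. Then $S\notin\mathrm{CSpec}_k$. By (F1), $S\in\mathrm{NTIME}[N^d]$ for some $d$.

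The function $g$ of Theorem B is strictly increasing, and $g(N)\ge\frac12N^{1+1/(8k^2)}$. So some iterate $g^J$ satisfies $g^J(N)=\Omega(N^d)$.

The image $g^J(S)$ lies in $\mathrm{NTIME}[N]$. Indeed, on input $L$, use binary search to find $N$ with $g^J(N)=L$, and reject if there is none. This takes time polynomial in $\log L$. Then run the machine for $S$ on $N$, which takes time $O(N^d)=O(L)$. By (F2),
$$g^J(S)\in\mathrm{Spec}_3.$$

Suppose $k\ge3$. Then $g^J(S)\in\mathrm{CSpec}_k$. Let $j$ be least with $g^j(S)\in\mathrm{CSpec}_k$. We have $j\ge1$, and since $g$ is injective,
$$g^{j-1}(S)=g^{-1}\big(g^j(S)\big).$$
By Theorem B, this set is the spectrum of a sentence with $k+1$ variables and arity at most $k$. By the choice of $j$, it is not in $\mathrm{CSpec}_k$.

Suppose $k=2$. If $g^J(S)\in\mathrm{CSpec}_2$, the same argument applies. Otherwise $g^J(S)$ itself separates the classes, and the sentence given by (F2) uses only relations of arity at most 2 [13, §3]. ∎

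The result extends to existential second-order logic. Let $\exists\mathrm{SO}(\mathcal L)$ consist of the sentences $\exists\bar R\,\varphi$ with $\varphi\in\mathcal L$, where the relations $\bar R$ have any arities. Let $\mathrm{FO}^k$ be first-order logic with $k$ variables.

**Corollary 5.** Let $k\ge2$. Let $\mathcal K$ be a class of finite relational structures that is definable in $\exists\mathrm{SO}(\mathrm C^k)$ and has members of every size. Then some sentence of $\exists\mathrm{SO}(\mathrm{FO}^{k+1})$ is not equivalent on $\mathcal K$ to any sentence of $\exists\mathrm{SO}(\mathrm C^k)$. This applies to graphs and, for $k\ge3$, to ordered graphs and to words.

*Proof.* Take $S\in\mathrm{Spec}_{k+1}\setminus\mathrm{CSpec}_k$. The property "the size is in $S$" is definable in $\exists\mathrm{SO}(\mathrm{FO}^{k+1})$. Suppose it had an $\exists\mathrm{SO}(\mathrm C^k)$ definition on $\mathcal K$. Conjoin this with the definition of $\mathcal K$, rename the quantified relations apart, and drop the second-order quantifiers. The result is a $\mathrm C^k$ sentence with spectrum $S$, a contradiction. ∎

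## 7. Proof of Theorem C

We use two more published results.

* **(F4)** (Grandjean and Olive [9]; also stated in [4, Theorem 2.18].) Suppose an isomorphism-closed class of finite structures is recognized by a nondeterministic RAM in time $O(h^r)$, where $h$ is the domain size and $r\ge1$ is an integer. Then it is defined by a sentence $\exists\bar f\,\forall x_1\cdots\forall x_r\,\psi$, where $\psi$ is quantifier-free and the functions $\bar f$ have arity at most $r$.
* **(F5)** (Burckel, Gioan and Thomé [1, §4]; see also [10].) For each $r$ there is a sequence $i_1,\dots,i_{5r-4}$ with the following property. For every finite set $U$, every map $U^r\to U^r$ is a composition of $5r-4$ maps, of which the $j$-th changes only coordinate $i_j$.

The first lemma flattens composed terms using only two extra variables.

**Lemma 6.** Over a relational vocabulary of arity at most $r$, a sentence as in (F4) is equivalent on finite structures to some $\exists\bar R\,\chi$, where $\chi$ is relational, of width at most $r+2$ and arity at most $r+1$.

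*Proof.* Store all functions as graphs. By induction on the terms $t$ of $\psi$, we build formulas $G_t(\bar x,y)$ of width at most $r+2$ that express $t(\bar x)=y$, subject to auxiliary axioms. For a variable $x_i$, take $x_i=y$.

Let $t_1,\dots,t_l$, with $l\le r$, be an argument list occurring in $\psi$. Introduce $5r-4$ new $r$-ary functions, stored as graphs, that specify the updates in (F5). Let $\Gamma$ be the composite of these updates.

Precomposing a formula $\alpha(\bar x,y)$ with the update $x_i:=s(\bar x)$ gives
$$\exists w\,\big(s(\bar x)=w\wedge\alpha(x_1,\dots,x_{i-1},w,x_{i+1},\dots,x_r,y)\big).$$
This preserves the width bound $r+2$. So $\alpha(\Gamma\bar x,y)$ is expressible within that bound whenever $\alpha$ is.

Add the axioms $(\Gamma\bar x)_j=y\leftrightarrow G_{t_j}(\bar x,y)$ for $j\le l$. By (F5) they can always be satisfied. Now $f(t_1,\dots,t_l)=y$ is expressed by precomposing $f(x_1,\dots,x_l)=y$ with $\Gamma$. An atom $R(t_1,\dots,t_l)$ is treated in the same way. An equation $t=t'$ becomes $\exists y\,(G_t\wedge G_{t'})$. ∎

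The second lemma packs many variables over a small set into a few variables over $A$.

**Lemma 7.** Let $d\ge2$ and $n=qd$. Suppose $A$ carries a subset $U$, a coding of $U^q$, and some given unary and binary relations on $U$. Let $\chi$ be a relational sentence with at most $n-1$ variables and arity at most $n-1$. Then "$U$ with the given relations satisfies $\exists\bar R\,\chi$" can be stated on $A$ in width $d+1$, using auxiliary $d$-ary relations.

*Proof.* A tuple $\bar z\in A^d$ codes values in $U$ for $v_1,\dots,v_n$, with $q$ values in each $z_b$. Write $\chi$ in the variables $v_1,\dots,v_{n-1}$. We translate formulas $\alpha(\bar v)$ into formulas $\alpha^*(\bar z)$.

Equalities and atoms of the given relations translate directly, in width 3. Connectives are unchanged. If $v_i$ is stored in $z_b$, translate $\exists v_i\,\alpha$ as
$$\exists z'\,\big(z'\text{ codes the same values as }z_b\text{, except possibly for }v_i\ \wedge\ \alpha^*(\bar z[b:=z'])\big).$$
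This has width $d+1$, and it is correct because the coding is onto.

For each quantified $R$, of arity $l$, take a $d$-ary symbol $R^*$. For each $b$, state that $R^*(\bar z)\leftrightarrow R^*(\bar z[b:=z'])$ whenever this replacement leaves $v_1,\dots,v_l$ unchanged. These axioms have width $d+1$. Changing one entry at a time shows that they hold exactly when $R^*$ depends only on $v_1,\dots,v_l$. Translate $R(v_1,\dots,v_l)$ as $R^*(\bar z)$.

Any other atom $R(v_{i_1},\dots,v_{i_l})$ arises from this one by a simultaneous substitution among $v_1,\dots,v_{n-1}$. Every such substitution is a sequence of swaps and copies $v_i:=v_j$ with $i\ne j$. A swap consists of three copies through the spare variable $v_n$. A copy is expressed by $\exists v_i\,(v_i=v_j\wedge\cdots)$, which we have already translated. ∎

*Proof of Theorem C.* Put $d=k-1$. It suffices to treat $S\in\mathrm{NTIME}[N^a]$ with $1\le a<d$. Choose an integer $q\ge3$ such that $r:=qd-3\ge qa$.

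By Lemma 1, we can require in width 3 a linear order, a set $U$ of size $h=\lfloor N^{1/q}\rfloor$, and a coding of $U^q$. Identify $U$ with $\{0,\dots,h-1\}$ by its order. For large $N$ we have $N<(h+1)^q\le h^{q+1}$.

Introduce digit functions $b_0,\dots,b_q:A\to U$. State that the least element of $A$ has all digits zero, and that passing to the successor in $A$ increments the digit tuple in base $h$. This takes width 3, since incrementing is a Boolean combination of statements that a digit is minimal, maximal, unchanged, or increased by one. The singletons $C_i=\{b_i(\max A)\}$ then hold the digits of $N-1$.

Let $\mathcal K$ be the class of linear orders, of any size $h$, with singletons $\{c_0\},\dots,\{c_q\}$ such that
$$L=1+\sum_ic_ih^i\quad\text{satisfies}\quad L<(h+1)^q\ \text{ and }\ L\in S.$$
A nondeterministic RAM recognizes $\mathcal K$ in time $O(h^3+h^{qa})=O(h^r)$. By (F4) and Lemma 6, $\mathcal K$ is defined by some $\exists\bar R\,\chi$ with at most $r+2=qd-1$ variables and arity at most $r+1$.

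By Lemma 7, we can state in width $d+1=k$ that $(U,<,C_0,\dots,C_q)\in\mathcal K$. For large $N$, the resulting sentence has a model of size $N$ exactly when $N\in S$. Correct the finitely many remaining sizes. ∎

For a spectrum $S$, let $v(S)$ be the least number of variables in a relational sentence defining it, and let $a(S)=\inf\{a>0:S\in\mathrm{NTIME}[N^a]\}$. Theorem C and (F3) give
$$a(S)\le v(S)\le\max\{3,\ \lfloor a(S)\rfloor+2\}.$$
The bounds of [13] determined $v(S)$ only up to a factor of about two.

Finally, let $\omega$ be the exponent of matrix multiplication over $\mathbb Q$.

**Proposition 8.** $\mathrm{CSpec}_3\subseteq\mathrm{NTIME}[N^{\omega+\varepsilon}]$ for every $\varepsilon>0$. Consequently, $\mathrm{NTIME}[N^a]\subseteq\mathrm{Spec}_3$ implies $\omega\ge a$.

*Proof.* Take the flat sentence $\forall x_1x_2x_3\,\psi$ of Lemma 2. Guess its relations and functions, using $O(N^2\log N)$ bits.

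Let $\psi_0$ be $\psi$ with all function atoms replaced by "false". Then $\neg\psi_0$ is a disjunction of a fixed number of mutually exclusive formulas $\alpha(x_1,x_2)\wedge\beta(x_2,x_3)\wedge\gamma(x_1,x_3)$. So a fixed number of $N\times N$ matrix products counts the triples that violate $\psi_0$.

The formulas $\psi$ and $\psi_0$ can differ only on the $O(N^2)$ triples that satisfy a function atom. List these triples, correct the count, and accept if it is zero. Random access can be removed from a nondeterministic computation with polylogarithmic overhead [11]. This proves the inclusion. The consequence follows from the nondeterministic time hierarchy. ∎

All the separations above allow the arity of the vocabulary to grow with $k$. They do not decide Fagin's arity hierarchy [6], or the variable hierarchy over vocabularies of a fixed arity.
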